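\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\title[Low eigenvalues by inverse iteration]{Low eigenvalues of the $p-$Laplacian\\ by one step of inverse iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Briani and Prinari proved that, on an arbitrary open set, every Ljusternik-Schnirelmann level of the $p-$Dirichlet integral below the Poincar\'e constant at infinity is an eigenvalue, and that its eigenfunctions decay exponentially. We give a short and elementary proof of the full theorem. One step of inverse iteration replaces both the approximation by compact problems and the abstract minmax theorem. One test function then gives compactness, integral decay and pointwise decay.
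\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The linear picture}
On an unbounded open set $\Omega\subseteq\mathbb{R}^N$, the Dirichlet-Laplacian may have essential spectrum. Persson \cite{Pe} found where it begins: at the limit, as $R\to\infty$, of the sharp Poincar\'e constants of $\Omega\setminus\overline{B_R}$, where $B_R=\{|x|<R\}$. Below this threshold the operator behaves as if $\Omega$ were bounded. The Courant-Fischer levels are eigenvalues, and their eigenfunctions are exponentially small at infinity. Estimates of the latter kind go back to \v{S}nol, and were developed systematically by Agmon \cite{Ag}.

\subsection{The nonlinear eigenvalue problem}
Let $1<p<\infty$. A number $\lambda$ is an {\it eigenvalue} of the Dirichlet $p-$Laplacian on $\Omega$ if the equation
\[
-\Delta_p u=\lambda\,|u|^{p-2}\,u,\qquad \text{in}\ \Omega,
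\]
has a weak solution $u\in W^{1,p}_0(\Omega)\setminus\{0\}$, called an {\it eigenfunction}. The sharp Poincar\'e constant and the analogue of Persson's threshold are
\[
\lambda_{1,p}(\Omega)=\inf_{\varphi\in W^{1,p}_0(\Omega)\setminus\{0\}}\frac{\int_\Omega|\nabla\varphi|^p\,dx}{\int_\Omega|\varphi|^p\,dx},
\qquad
\mathcal{E}_p(\Omega)=\sup_{R>0}\lambda_{1,p}\big(\Omega\setminus\overline{B_R}\big),
\]
with $\inf\emptyset=+\infty$.

Let $\mathcal{S}_p(\Omega)$ be the unit sphere of $L^p(\Omega)$. Consider a non-empty set $K=-K\subseteq\mathcal{S}_p(\Omega)\cap W^{1,p}_0(\Omega)$, compact in $W^{1,p}_0(\Omega)$. Its {\it Krasnosel'ski\u{\i} genus} is the infimum of the integers $j\ge1$ for which there is an odd continuous map $K\to\mathbb{S}^{j-1}$. We call $\mathcal{W}_{k,p}(\Omega)$ the family of all such sets with genus at least $k$. The {\it Ljusternik-Schnirelmann levels} form the non-decreasing sequence
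\[
\lambda^{\rm LS}_{k,p}(\Omega)=\inf_{K\in\mathcal{W}_{k,p}(\Omega)}\ \max_{\varphi\in K}\int_\Omega|\nabla\varphi|^p\,dx,\qquad k\ge 1.
\]
For bounded $\Omega$, it is classical that they are all eigenvalues, see for instance \cite{Szu}.

\subsection{Main result}
Our purpose is to give a simple proof of the following theorem of Brasco, Briani and Prinari \cite{BBP}. Only the explicit range \eqref{range} is an addition to their statement.

\begin{main}
Let $1<p<\infty$, let $\Omega\subseteq\mathbb{R}^N$ be open, and assume that
\begin{equation}
\label{gap}
\lambda^{\rm LS}_{k,p}(\Omega)<\mathcal{E}_p(\Omega)
\end{equation}
for some $k\ge1$. Then $\lambda^{\rm LS}_{\ell,p}(\Omega)$ is an eigenvalue for each $\ell\in\{1,\dots,k\}$. Moreover, whenever
\begin{equation}
\label{range}
0<\alpha<\frac{\mathcal{E}_p(\Omega)^{1/p}-\lambda^{\rm LS}_{\ell,p}(\Omega)^{1/p}}{p+1},
\end{equation}
there is $C=C(N,p,\Omega,\ell,\alpha)$ such that all the eigenfunctions $u$ associated to $\lambda^{\rm LS}_{\ell,p}(\Omega)$ satisfy
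\begin{equation}
\label{decay}
|u(x)|\le C\,\|u\|_{L^p(\Omega)}\,e^{-\alpha\,|x|},\qquad\text{for every}\ x\in\Omega.
\end{equation}
In particular:
\begin{itemize}
\item if $\mathcal{E}_p(\Omega)<+\infty$, then \eqref{decay} holds with some $\alpha=\alpha_\ell(p,\Omega)>0$ and $C=C_\ell(N,p,\Omega)$;
\item if $\mathcal{E}_p(\Omega)=+\infty$, then \eqref{decay} holds for all $\ell\ge1$ and all $\alpha>0$, with $C=C_\ell(N,p,\Omega,\alpha)$.
\end{itemize}
\end{main}

Unbounded sets satisfying \eqref{gap}, such as bent waveguides, are described in \cite[Section 6]{BBP}. The next two remarks compare our proof with earlier ones and indicate the origin of its ingredients.

\begin{rem}[Existence]
The proof in \cite{BBP} adds a confining potential to the equation. It verifies the Palais-Smale condition in a weighted Sobolev space and applies Szulkin's minmax theorem \cite{Szu} there. It then removes the potential. This requires the convergence of the minmax levels, uniform bounds on the perturbed eigenfunctions, and the local strong convergence of their gradients.

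The shortest alternative known to us comes from the later paper \cite{BBF} by Brasco, Briani and Franzina. They show that a constrained Palais-Smale sequence at a level below $\mathcal{E}_p(\Omega)$ has a subsequence with non-trivial weak limit and locally convergent gradients, so that the level is an eigenvalue \cite[Lemma 3.1, Proposition 2.5 and Corollary 2.6]{BBF}. To deduce the existence statement, one must still produce such a sequence. This can be done by a minmax principle on $C^1$ manifolds, based on Ekeland's principle \cite{Cu, Szu}. The decay needs a separate proof.

We use no perturbed problem, minmax principle or deformation lemma, and we need no localization argument for the gradients. Given $u\in\mathcal{S}_p(\Omega)$, let $T(u)$ be the function of least energy in the hyperplane tangent to $\mathcal{S}_p(\Omega)$ at $u$. The map $T$ is odd and continuous, it does not increase the Rayleigh quotient, and its fixed points are eigenfunctions. It follows at once that a nearly optimal set $K$ contains a point which $T$ hardly moves. Such points have a subsequence converging in $L^p$, and the limit is a fixed point.

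Up to a scalar factor, $T$ is one step of {\it inverse iteration}. This scheme, and the monotonicity of the Rayleigh quotient along it, are known from the approximation of the first eigenvalue by Biezuner, Ercole and Martins \cite{BEM} and by Hynd and Lindgren \cite{HL}. Bobkov and Galimov \cite{BG} have a variant for higher eigenvalues. In dimension one, an iteration of this type was combined with Borsuk's theorem by Buslaev and Tikhomirov \cite{BT}. The idea of getting compactness from a decay estimate is taken from \cite{BBP}.
\end{rem}

\begin{rem}[Decay]
In \cite{BBP}, the decay of the $L^p$ norm comes from a recursion over annuli. It is made pointwise by two $L^\infty$ estimates for subsolutions, quoted from earlier work. We instead put a bounded exponential weight, as in Agmon's method \cite{Ag}, and a truncation at height $t$, as in De Giorgi's method \cite{DG}, into the same test function. The case $t=0$ of the resulting inequality gives the integral decay and the compactness mentioned above. The case $t>0$ gives the pointwise bound. No distinction is needed between finite and infinite $\mathcal{E}_p(\Omega)$, or between $p<N$, $p=N$ and $p>N$.

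For an eigenvalue $\lambda$ close to a finite threshold, \eqref{range} allows an exponent of order $\mathcal{E}_p(\Omega)-\lambda$. The exponent in the proof of \cite[Proposition 3.1]{BBP} has order $(\mathcal{E}_p(\Omega)-\lambda)^p$. We do not claim that \eqref{range} is optimal.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:2} lists the textbook facts we use and derives two Poincar\'e inequalities. The weighted estimate and the decay are in Section \ref{sec:3}. Section \ref{sec:4} introduces the map $T$, and Section \ref{sec:5} completes the proof.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
From now on, $1<p<\infty$ and the open set $\Omega$ are fixed, and functions on $\Omega$ are extended by zero. We abbreviate
\[
\|f\|=\|f\|_{L^p(\mathbb{R}^N)},\qquad \|f\|_E=\|f\|_{L^p(E)},\qquad J(z)=|z|^{p-2}\,z,\qquad G_t(s)=(|s|-t)_+\,\mathrm{sign}(s).
\]
For $v\in W^{1,p}_0(\Omega)$ and $f\in L^{p'}(\Omega)$, where $p'=p/(p-1)$, the equation $-\Delta_p v=f$ means that
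\[
\int_\Omega\langle J(\nabla v),\nabla\varphi\rangle\,dx=\int_\Omega f\,\varphi\,dx,\qquad\text{for every}\ \varphi\in W^{1,p}_0(\Omega).
\]
We take the following standard facts for granted.
\begin{itemize}
\item The space $W^{1,p}_0(\Omega)$ is stable under multiplication by bounded Lipschitz functions and under $G_t$, for $t\ge0$. Moreover, $\nabla G_t(w)=1_{\{|w|>t\}}\,\nabla w$ almost everywhere.
\item The embedding $W^{1,p}(B_R)\hookrightarrow L^p(B_R)$ is compact (Rellich).
\item We have $\|f\|_{L^{N/(N-1)}}\le\|\nabla f\|_{L^1}$ for $f\in W^{1,1}(\mathbb{R}^N)$, with $N/(N-1)=\infty$ if $N=1$ (Sobolev).
\item The map $J:L^p(\Omega)\to L^{p'}(\Omega)$ is continuous.
\item The space $L^p(\Omega;\mathbb{R}^N)$ is uniformly convex: if $\|f_n\|$, $\|g_n\|$ and $\|(f_n+g_n)/2\|$ have the same finite limit, then $\|f_n-g_n\|\to0$. A non-empty closed convex subset of a uniformly convex Banach space has a unique element of least norm.
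\end{itemize}
As usual, an eigenfunction is identified with its representative which is continuous in $\Omega$ (see \cite{Se}). This serves only to give a meaning to the words ``every $x$'' in \eqref{decay}.

\subsection{Two Poincar\'e inequalities}
Let $w\in W^{1,p}(\mathbb{R}^N)$ and let $E$ have finite measure. H\"older's inequality and Sobolev's inequality for $|w|^p$ give
\begin{equation}
\label{small}
\|w\|_E^p\le |E|^\frac1N\,\big\|\nabla|w|^p\big\|_{L^1}\le p\,|E|^\frac1N\,\|w\|^{p-1}\,\|\nabla w\|.
\end{equation}
The second inequality is the only place where the definition of $\mathcal{E}_p(\Omega)$ enters. It is a familiar cut-off computation, compare \cite[Lemma 2.5]{BBP}.

\begin{lm}
\label{lm:infinity}
If $0<a<\mathcal{E}_p(\Omega)^{1/p}$, there is $R=R(p,\Omega,a)>0$ such that
\begin{equation}
\label{infinity}
a\,\|w\|\le\|\nabla w\|+(1+a)\,\|w\|_{B_R},\qquad\text{for every}\ w\in W^{1,p}_0(\Omega).
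\end{equation}
In particular, $\mathcal{E}_p(\Omega)>0$ implies $\lambda_{1,p}(\Omega)>0$.
\end{lm}

\begin{proof}
Choose $r>0$ with $\lambda_{1,p}(\Omega\setminus\overline{B_r})\ge a^p$ and put $R=r+2$. Let $\eta$ be a smooth function with $0\le\eta\le1$ and $|\nabla\eta|\le1$, equal to $0$ near $\overline{B_r}$ and to $1$ outside $B_R$. Then $\eta\,w\in W^{1,p}_0(\Omega\setminus\overline{B_r})$, and \eqref{infinity} follows from
\[
a\,\|w\|-a\,\|w\|_{B_R}\le a\,\|\eta\,w\|\le\|\nabla(\eta\,w)\|\le\|\nabla w\|+\|w\|_{B_R}.
\]
If we had $\|w_n\|=1$ and $\|\nabla w_n\|\to0$, then \eqref{small} would give $\|w_n\|_{B_R}\to0$, contradicting \eqref{infinity}.
\end{proof}

\section{Exponential fall-off}
\label{sec:3}

In this section we fix $\Lambda\ge0$ and $\alpha>0$ such that
\begin{equation}
\label{b}
b:=\Lambda^\frac1p+(p+1)\,\alpha<\mathcal{E}_p(\Omega)^\frac1p.
\end{equation}
The next estimate will be used twice: with $u=v$ for the decay, and with $u$ close to $v$ for the existence.

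\begin{lm}[Weighted estimate]
\label{lm:weight}
Let $u\in L^p(\Omega)$ and $v\in W^{1,p}_0(\Omega)$ satisfy $-\Delta_p v=\mu\,J(u)$, with $0\le\mu\le\Lambda$. For $m>0$, set
\[
\rho(x)=e^{\alpha\,\min\{|x|,m\}},\qquad w=\rho\,v,\qquad \delta=e^{\alpha\,m}\,\|u-v\|.
\]
Then
\begin{equation}
\label{level}
\|\nabla w\|_{\{|w|>t\}}\le b\,\Big(\|w\|_{\{|w|>t\}}+\delta\Big),\qquad\text{for every}\ t\ge0.
\end{equation}
Moreover, there is $C_0=C_0(p,\Omega,\Lambda,\alpha)$, independent of $m$, such that
\begin{equation}
\label{integral}
\|w\|\le C_0\,\big(\|v\|+\delta\big).
\end{equation}
\end{lm}

\begin{proof}
The weight $\rho\ge 1$ is bounded and Lipschitz, with $|\nabla\rho|\le\alpha\,\rho$. Put
\[
E=\{|w|>t\},\qquad X=\|\rho\,\nabla v\|_E,\qquad Y=\|w\|_E+\delta,
\]
and note that $\|\rho\,u\|_E\le Y$. We test the equation with
\[
\varphi=\rho^{p-1}\,G_t(w)\in W^{1,p}_0(\Omega).
\]
Both $\varphi$ and $\nabla\varphi$ vanish almost everywhere outside $E$, while on $E$
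\[
\nabla\varphi=\rho^p\,\nabla v+\big(w+(p-1)\,G_t(w)\big)\,\rho^{p-2}\,\nabla\rho.
\]
Since $|G_t(w)|\le|w|$, the last term has modulus at most $p\,\alpha\,\rho^{p-1}\,|w|$. Thus the equation and H\"older's inequality yield
\[
X^p\le\Lambda\int_E|\rho\,u|^{p-1}\,|w|\,dx+p\,\alpha\int_E|\rho\,\nabla v|^{p-1}\,|w|\,dx\le\Lambda\,Y^p+p\,\alpha\,X^{p-1}\,Y.
\]
It follows that $X\le(\Lambda^{1/p}+p\,\alpha)\,Y$. Indeed, this is clear if $X\le\Lambda^{1/p}\,Y$. Otherwise, we use $\Lambda\,Y^p\le\Lambda^{1/p}\,X^{p-1}\,Y$ and divide by $X^{p-1}$. As $|\nabla w|\le\rho\,|\nabla v|+\alpha\,|w|$, we obtain \eqref{level}.

Now fix $a$ with $b<a<\mathcal{E}_p(\Omega)^{1/p}$. For $t=0$, inequality \eqref{level} reads $\|\nabla w\|\le b\,(\|w\|+\delta)$. Inserting it in \eqref{infinity}, we get
\[
(a-b)\,\|w\|\le b\,\delta+(1+a)\,e^{\alpha\,R}\,\|v\|,
\]
which proves \eqref{integral}.
\end{proof}

\begin{prop}[Pointwise decay]
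\label{prop:decay}
Under assumption \eqref{b}, there is $C=C(N,p,\Omega,\Lambda,\alpha)$ such that \eqref{decay} holds for every eigenfunction $u$ with eigenvalue $\Lambda$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lm:weight} with $v=u$, so that $\delta=0$, and set $y(t)=\|w\|_{\{|w|>t\}}$. Let $0<t<s$. The set $E=\{|w|>t\}$ has measure at most $(y(t)/t)^p$, and $G_t(w)$ vanishes outside it. Hence \eqref{small} and \eqref{level} give
\[
\|G_t(w)\|\le p\,|E|^\frac1N\,\|\nabla w\|_E\le p\,b\,\left(\frac{y(t)}{t}\right)^\frac pN y(t).
\]
Where $|w|>s$, we have $|G_t(w)|\ge(1-t/s)\,|w|$. Therefore
\begin{equation}
\label{recursion}
y(s)\le\frac{s}{s-t}\,p\,b\,\left(\frac{y(t)}{t}\right)^\frac pN y(t).
\end{equation}
Define
\[
q=2^{-\frac Np},\qquad M=\left(\frac{4\,p\,b}{q}\right)^\frac Np\|w\|,\qquad t_j=(2-2^{-j})\,M.
\]
We claim that $y(t_j)\le q^j\,\|w\|$ for all $j\ge 0$. This is obvious for $j=0$. If it holds for $j$, then by \eqref{recursion}
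\[
y(t_{j+1})\le 2^{j+2}\,p\,b\;2^{-j}\left(\frac{\|w\|}{M}\right)^\frac pN y(t_j)=q\,y(t_j),
\]
so it holds for $j+1$. Consequently $y(2M)=0$. Together with \eqref{integral}, this shows that
\[
e^{\alpha\,\min\{|x|,m\}}\,|u(x)|\le2\,M\le2\left(\frac{4\,p\,b}{q}\right)^\frac Np C_0\,\|u\|
\]
almost everywhere, hence everywhere in $\Omega$ by continuity. We conclude by letting $m\to\infty$.
\end{proof}

\section{One step of inverse iteration}
\label{sec:4}

Suppose that $\lambda_{1,p}(\Omega)>0$. Then $\varphi\mapsto\|\nabla\varphi\|$ is an equivalent, uniformly convex norm on $W^{1,p}_0(\Omega)$. For $u\in\mathcal{S}_p(\Omega)$, consider the closed affine hyperplane
\[
H_u=\left\{\varphi\in W^{1,p}_0(\Omega)\,:\,\int_\Omega J(u)\,\varphi\,dx=1\right\},
\]
which is not empty because $J(u)\not\equiv0$. We define
\[
T(u)=\text{the unique minimizer of}\ \|\nabla\varphi\|\ \text{among}\ \varphi\in H_u.
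\]
Note that $u$ itself lies in $H_u$ whenever $u\in \mathcal{S}_p(\Omega)\cap W^{1,p}_0(\Omega)$.

\begin{lm}
\label{lm:T}
The map $T:\mathcal{S}_p(\Omega)\to W^{1,p}_0(\Omega)$ has the following properties.
\begin{enumerate}
\item[(i)] The function $v=T(u)$ satisfies $\|v\|\ge1$ and $-\Delta_p v=\|\nabla v\|^p\,J(u)$.
\item[(ii)] If $z_n\in H_{u_n}$, and if $\|\nabla z_n\|$ and $\|\nabla T(u_n)\|$ have the same finite limit, then $z_n-T(u_n)\to0$ in $W^{1,p}_0(\Omega)$.
\item[(iii)] $T$ is odd, and it is continuous from the $L^p$ norm to the $W^{1,p}$ norm.
\end{enumerate}
\end{lm}

\begin{proof}
(i) H\"older's inequality gives $1=\int_\Omega J(u)\,v\,dx\le\|v\|$. Since $v$ minimizes the energy under one linear constraint, we have $-\Delta_p v=\mu\,J(u)$ for some $\mu\in\mathbb{R}$. Testing with $v$ shows that $\mu=\|\nabla v\|^p$.
\vskip.2cm\noindent
(ii) The midpoint of $z_n$ and $T(u_n)$ belongs to $H_{u_n}$. By minimality and the triangle inequality,
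\[
\|\nabla T(u_n)\|\le\left\|\frac{\nabla z_n+\nabla T(u_n)}{2}\right\|\le\|\nabla z_n\|,
\]
and uniform convexity applies.
\vskip.2cm\noindent
(iii) The map is odd because $H_{-u}=-H_u$. Let $u_n\to u$ in $\mathcal{S}_p(\Omega)$, and put $v_n=T(u_n)$ and $v=T(u)$. The numbers $s_n=\int_\Omega J(u_n)\,v\,dx$ tend to $1$, and $v/s_n\in H_{u_n}$ for large $n$. Hence
\[
\limsup_{n\to\infty}\|\nabla v_n\|\le\|\nabla v\|.
\]
In particular, $\{v_n\}$ is bounded in $L^p(\Omega)$, so that
\[
\sigma_n:=\int_\Omega J(u)\,v_n\,dx=1+\int_\Omega\big(J(u)-J(u_n)\big)\,v_n\,dx\longrightarrow1.
\]
For large $n$ we have $z_n:=v_n/\sigma_n\in H_u$, and thus $\|\nabla z_n\|\ge\|\nabla v\|$. It follows that $\|\nabla z_n\|\to\|\nabla v\|$. By (ii), applied to the constant sequence $u$, we get $z_n\to v$ in $W^{1,p}_0(\Omega)$. Then $v_n\to v$ as well.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:5}

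Fix $\ell\in\{1,\dots,k\}$ and write $\lambda=\lambda^{\rm LS}_{\ell,p}(\Omega)$. By \eqref{gap} we have $0\le\lambda<\mathcal{E}_p(\Omega)$. Thus $\lambda_{1,p}(\Omega)>0$ by Lemma \ref{lm:infinity}, and the map $T$ is defined.
\vskip.2cm\noindent
{\it Step 1: almost fixed points}. For $n\ge1$, choose $K_n\in\mathcal{W}_{\ell,p}(\Omega)$ on which $\|\nabla\varphi\|^p\le\lambda+1/n$. By Lemma \ref{lm:T}, the map $\Phi(u)=T(u)/\|T(u)\|$ is odd and continuous. Hence $\Phi(K_n)$ is a compact symmetric subset of $\mathcal{S}_p(\Omega)\cap W^{1,p}_0(\Omega)$. Its genus is at least $\ell$, because any odd continuous map $\Phi(K_n)\to\mathbb{S}^{j-1}$ can be composed with $\Phi$.

By the definition of $\lambda$, there is therefore $u_n\in K_n$ with $\|\nabla\Phi(u_n)\|^p\ge\lambda$. Put $v_n=T(u_n)$. Since $\|v_n\|\ge1$ and $u_n\in H_{u_n}$, we have
\begin{equation}
\label{chain}
\lambda\le\frac{\|\nabla v_n\|^p}{\|v_n\|^p}\le\|\nabla v_n\|^p\le\|\nabla u_n\|^p\le\lambda+\frac1n.
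\end{equation}
Lemma \ref{lm:T} (ii), with $z_n=u_n$, now gives $\|u_n-v_n\|\to0$. In particular, $\|v_n\|\to1$.
\vskip.2cm\noindent
{\it Step 2: a fixed point}. Choose $\Lambda>\lambda$ and $\alpha>0$ satisfying \eqref{b}. By Lemma \ref{lm:T} (i) and \eqref{chain}, Lemma \ref{lm:weight} applies to the pair $(u_n,v_n)$ for large $n$. As $\rho=e^{\alpha\,m}$ outside $B_m$, estimate \eqref{integral} gives
\[
\|v_n\|_{\mathbb{R}^N\setminus B_m}\le C_0\,\Big(e^{-\alpha\,m}\,\|v_n\|+\|u_n-v_n\|\Big),\qquad\text{for every}\ m>0.
\]
The sequence $\{v_n\}$ is bounded in $W^{1,p}(\mathbb{R}^N)$. By Rellich's theorem, a subsequence converges in $L^p(B_m)$ for every $m$. Along this subsequence
\[
\limsup_{i,j\to\infty}\|v_i-v_j\|\le2\,C_0\,e^{-\alpha\,m},\qquad\text{for every}\ m>0,
\]
so $v_n$ converges in $L^p(\Omega)$ to some $u$. Then $u_n\to u$ in $L^p(\Omega)$ too, and $u\in\mathcal{S}_p(\Omega)$.

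By the continuity of $T$, we have $v_n=T(u_n)\to T(u)$ in $W^{1,p}_0(\Omega)$. Hence $u=T(u)\in W^{1,p}_0(\Omega)$, and $\|\nabla u\|^p=\lambda$ by \eqref{chain}. Lemma \ref{lm:T} (i) now says that $-\Delta_p u=\lambda\,J(u)$. Thus $\lambda$ is an eigenvalue.
\vskip.2cm\noindent
{\it Step 3: decay}. Condition \eqref{range} is exactly \eqref{b} with $\Lambda=\lambda$. Thus Proposition \ref{prop:decay} gives \eqref{decay} for every eigenfunction associated to $\lambda$. If $\mathcal{E}_p(\Omega)<+\infty$, we may take
\[
\alpha_\ell=\frac{\mathcal{E}_p(\Omega)^{1/p}-\lambda^{\rm LS}_{\ell,p}(\Omega)^{1/p}}{p+2}.
\]
If $\mathcal{E}_p(\Omega)=+\infty$, every $\alpha>0$ satisfies \eqref{range}. In this case \eqref{gap} also holds for every $k$. Indeed, all the levels are finite, since the $L^p$ unit sphere of a $k-$dimensional subspace of $C^\infty_0(\Omega)$ has genus $k$ by the Borsuk-Ulam theorem. This completes the proof. \qed

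\begin{rem}
Steps 1 and 2 use only one property of the family $\mathcal{W}_{\ell,p}(\Omega)$ of compact sets: it is stable under $K\mapsto\Phi(K)$. The proof therefore applies unchanged to the levels defined by any index which does not decrease under odd continuous maps, such as the $\mathbb{Z}_2-$cohomological index.
\end{rem}

\end{document}
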